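\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\defect{def}
\DeclareMathOperator\LP{LP}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\del{del}
\DeclareMathOperator\ex{ex}
\DeclareMathOperator\en{end}
\def\GL{\mathrm{GL}}
\def\af{\mathrm{af}}
\def\tW{\widetilde W}
\def\s{\sigma}
\def\a{\alpha}
\def\g{\gamma}
\def\<{\langle}
\def\>{\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Characterizing Affine Deligne--Lusztig Varieties of Coxeter Type}
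\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schremmer--Shimada--Yu described the affine Deligne--Lusztig varieties $X_x(b)$ for $x$ of positive Coxeter type. Nie--Schremmer--Yu extended the description to elements of geometric Coxeter type, a class defined by the outcome of the Deligne--Lusztig reduction. We give a condition on the subwords of one reduced word of $x$ which is necessary and sufficient for the description to hold. If the classical part of $x$ is $\s$-conjugate to a partial $\s$-Coxeter element, as it always is for $\GL_n$, we reduce this to a condition on the orbits of $x\s$ on the affine roots, and we prove that positive and geometric Coxeter type coincide.
\end{abstract}

\section{Introduction}
\subsection{Background}
Let $G$ be a quasi-split connected reductive group over a non-archimedean local field $F$. Write $\breve F$ for the completed maximal unramified extension, $\s$ for the Frobenius, $\mathcal I$ for a $\s$-stable Iwahori subgroup and $\tW$ for the Iwahori--Weyl group. To $x=w\varepsilon^\mu\in\tW$ and a $\s$-conjugacy class $[b]\in B(G)$ one attaches the affine Deligne--Lusztig variety
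\[
X_x(b)=\{g\in G(\breve F)/\mathcal I\mid g^{-1}b\s(g)\in\mathcal I\dot x\mathcal I\},
\]
on which the $\s$-centralizer $\mathbb J_b(F)$ acts. The set $B(G)_x$ of classes with $X_x(b)\ne\emptyset$ contains the class $[x]$ of $\dot x$. It has a largest element $[b_{x,\max}]$, for which Schremmer \cite{Sch} gave a closed formula.

He--Nie--Yu \cite{HNY} described all $X_x(b)$ when $x$ has finite Coxeter part. Schremmer--Shimada--Yu \cite[Theorem~A]{SSY} did so for $x$ of \emph{positive Coxeter type}. This means that $\s^{-1}(v)^{-1}wv$ is a partial $\s$-Coxeter element for some length positive $v\in\LP(x)$. For such $x$, they show that $B(G)_x$ is an interval, and that every non-empty $X_x(b)$ has pure dimension
\[
D_x(b):=\tfrac12\bigl(\ell(x)+\ell_R(x)-\<\nu(b),2\rho\>-\defect(b)\bigr).
\]
Here $\ell_R(x)$ is the $\s$-twisted reflection length of $w$. They also show that the irreducible components form one $\mathbb J_b(F)$-orbit and are iterated $\mathbb G_m$- and $\mathbb A^1$-bundles over a classical Deligne--Lusztig variety of Coxeter type.

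Nie--Schremmer--Yu \cite{NSY} then treated, for unramified $G$, the larger class of elements of \emph{geometric Coxeter type}, and proved that the bundles are trivial. Their definition is in terms of a reduction tree of $x$. It asks that distinct paths end in distinct classes of $B(G)$ (\emph{strong multiplicity one}) and that all endpoints be of Coxeter type. To verify it, one therefore has to carry out the whole Deligne--Lusztig reduction. This raises two questions: how can these elements be recognized directly, and which of them are of positive Coxeter type?

\subsection{Main Result}
Following Chai \cite{Chai}, we attach to $[b]$ the set $\Lambda(b)$ of lattice points under its Newton polygon, among which are the \emph{vertices} of $[b]$; see \S\ref{sec:lattice}. Let $k_x(b)$ be the number of vertices of $[b]$ outside $\Lambda([x])$, and put $m_x(b)=\#\bigl(\Lambda(b_{x,\max})\setminus\Lambda(b)\bigr)$. Fix a reduced word of $x$ and consider the following conditions.
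\begin{enumerate}
\item[(S1)] $\ell(x)-\ell_R(x)=\<\nu(b_{x,\max}),2\rho\>-\defect(b_{x,\max})$.
\item[(S2)] Whenever $[x]\le[b]\le[b_{x,\max}]$, one can delete $k_x(b)$ letters from the word so that the resulting $z\in\tW$ satisfies $[z]=[b]$ and $\ell_R(z)=\ell_R(x)-k_x(b)$.
\end{enumerate}

\begin{alphatheorem}[Cf.\ Theorem~\ref{thm:main}]\label{thm:A}
For any $x\in\tW$, the following are equivalent.
\begin{enumerate}[(1)]
\item The element $x$ satisfies (S1) and (S2).
\item For every $[b]\in B(G)_x$, we have $\dim X_x(b)=D_x(b)$, and $\mathbb J_b(F)$ is transitive on the top-dimensional irreducible components of $X_x(b)$.
\item The element $x$ is of geometric Coxeter type.
\end{enumerate}
If they hold, then:
\begin{enumerate}[(a)]
\item $B(G)_x=\{[b]\mid [x]\le[b]\le[b_{x,\max}]\}$.
\item For $[b]\in B(G)_x$, the variety $X_x(b)$ has pure dimension $D_x(b)$.
\item Its irreducible components form one $\mathbb J_b(F)$-orbit. Up to universal homeomorphism, each is an iterated bundle with $k_x(b)$ fibres $\mathbb G_m$ and $m_x(b)$ fibres $\mathbb A^1$ over a classical Deligne--Lusztig variety of Coxeter type.
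\end{enumerate}
\end{alphatheorem}

So (S1) and (S2) are the weakest possible hypothesis in \cite[Theorem~A]{SSY}. For unramified $G$, the geometric consequences of (3) are due to \cite{NSY}. Our contribution is the equivalence, in particular the criterion (1), which involves no reduction tree. The proof adapts the strategy of \cite{HNY}, where multiplicity one is deduced from an identity summing over Newton points.

\subsection{A Converse for Positive Coxeter Type}
Our second result gives a much simpler test. The transformation $x\s$ permutes the affine roots. An \emph{inversion} of $x$ is a positive affine root which $x\s$ makes negative; there are $\ell(x)$ of them. Consider the following conditions.
\begin{enumerate}
\item[(R1)] Every orbit of $x\s$ on the affine roots contains at most one inversion.
\item[(R2)] If an inversion lies in a finite orbit, its linear part vanishes on the fixed space of $w\s$.
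\end{enumerate}
Condition (R2) is vacuous if $w$ is $\s$-elliptic. For bounded affine permutations whose classical part is an $n$-cycle, (R1) is the \emph{repetition-free} condition which Galashin--Lam \cite{GL} introduced in their study of positroid varieties.

\begin{alphatheorem}[Cf.\ Theorem~\ref{thm:converse}]\label{thm:B}
Let $x=w\varepsilon^\mu\in\tW$, where $w$ is $\s$-conjugate in $W$ to a partial $\s$-Coxeter element. The following are equivalent.
\begin{enumerate}[(i)]
\item The element $x$ is of positive Coxeter type.
\item It satisfies (R1) and (R2).
\item It is of geometric Coxeter type.
\item It has strong multiplicity one.
\item Condition (2) of Theorem~\ref{thm:A} holds for those $[b]\in B(G)_x$ with $k_x(b)\le1$.
\end{enumerate}
In particular, for $G=\GL_n$ these conditions are equivalent for all $x\in\tW$.
\end{alphatheorem}

The hypothesis on $w$ is necessary for (i). Hence Theorem~\ref{thm:B} characterizes positive Coxeter type in every group, and shows that the class of \cite{NSY} exceeds that of \cite{SSY} only through the $\s$-conjugacy class of $w$. The converse proved in \cite[Proposition~B]{SSY} assumes that a suitable $v\in\LP(x)$ is given. Here the task is to construct $v$. We do so by running the Deligne--Lusztig reduction backwards (Proposition~\ref{prop:ascent}).

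The hypothesis on $w$ cannot be dropped: in $\mathrm{SU}_3$, infinitely many elements are of geometric but not of positive Coxeter type (Example~\ref{ex:SU3}). For such $w$ we have only the criterion of Theorem~\ref{thm:A}. We do not know whether it suffices to test (S2) on the classes with $k_x(b)=1$.

Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:refl} follows reflection length and inversions through a reduction tree. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:main} and \S\ref{sec:positive} respectively.

\section{Preliminary}\label{sec:prelim}
\subsection{Affine Weyl group}
We use the conventions of \cite[\S2]{SSY}. Thus $\tW=W\ltimes X_*(T)_{\Gamma_0}$, the reduced root system is $\Phi$ with basis $\Delta$, and $\Phi_\af=\Phi\times\mathbb Z$ has basis $\Delta_\af$. An affine root $a$ has linear part $\cl(a)\in\Phi$ and reflection $r_a$. We write $a>0$ if $a$ is positive on the base alcove.

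We work in the reduced apartment $V=\mathbb R\Phi^\vee$, with an inner product invariant under $W$ and $\s$. For $x=w\varepsilon^\mu$, let $f_x=x\s$ be the induced affine isometry of $V$, let $c_x=w\s$ be its linear part, and let $V_x$ be the fixed space of $c_x$. Put
\[
\ell_R(x)=\dim V^\s-\dim V_x,\qquad N(x)=\{a\in\Phi_\af\mid a>0,\ f_xa<0\}.
\]
The orthogonal projection $\nu_x$ of $f_x(p)-p$ to $V_x$ is independent of $p\in V$. If $c_x^j=1$, then $f_x^j$ is the translation by $j\nu_x$, so that
\begin{equation}\label{eq:power}
f_x^ja=a-j\<\nu_x,\cl(a)\>\qquad(a\in\Phi_\af).
\end{equation}
Hence the orbit of $a$ is finite if $\<\nu_x,\cl(a)\>=0$. Otherwise it is infinite and contains roots of both signs.

\subsection{$\s$-conjugacy classes}\label{sec:lattice}
We only compare classes with the same Kottwitz point, that of some fixed $\mu\in X_*(T)_{\Gamma_0}$. Such a class is determined by the projection of its Newton point to $V$, which we denote by $\nu(b)$. The vector $\nu([x])$ is the dominant $W$-conjugate of $\nu_x$. Put $\hgt(b)=\<\nu(b),2\rho\>-\defect(b)$.

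For a $\s$-orbit $o\subseteq\Delta$, let $\omega_o$ and $\omega_o^\vee$ be the sums of the corresponding fundamental weights and coweights. For $\nu\in V$, put $I(\nu)=\{\a\in\Delta\mid\<\nu,\a\>=0\}$. Define
\[
\Lambda(b)=\bigl\{(o,m)\bigm| m\in\<\mu,\omega_o\>+\mathbb Z,\ m\le\<\nu(b),\omega_o\>\bigr\}.
\]
The \emph{vertices} of $[b]$ are the pairs $(o,\<\nu(b),\omega_o\>)$ with $o\not\subseteq I(\nu(b))$. We quote two facts from \cite[\S\S6--7]{Chai} and \cite[\S3]{Sch}.
\begin{enumerate}
\item[(L1)] A dominant $\s$-invariant $\nu\in V$ is of the form $\nu(b)$ if and only if $\<\nu-\mu,\omega_o\>\in\mathbb Z$ for all $o\not\subseteq I(\nu)$.
\item[(L2)] If $[b]\le[b']$, then $\hgt(b')-\hgt(b)=2\,\#\bigl(\Lambda(b')\setminus\Lambda(b)\bigr)$.
\end{enumerate}
We also use the following standard fact.
\begin{enumerate}
\item[(L3)] We have $[b]\le[b']$ if and only if all vertices of $[b]$ lie in $\Lambda(b')$.
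\end{enumerate}
To see the ``if'' part, write $\nu(b')-\nu(b)=\eta_1+\eta_2$, where $\eta_1$ is spanned by the simple coroots in $I(\nu(b))$ and $\eta_2$ by the others. By assumption $\eta_2\ge0$. For $\a\in I(\nu(b))$ we get $\<\eta_1,\a\>=\<\nu(b'),\a\>-\<\eta_2,\a\>\ge0$. So $\eta_1$ is dominant for $I(\nu(b))$, whence $\eta_1\ge0$.

The next lemma is a form of the identity of \cite{HNY}. The idea of its proof is Lim's \cite{Lim}.

\begin{lemma}\label{lem:identity}
For every $x\in\tW$, we have $\sum_{[x]\le[b]\le[b_{x,\max}]}2^{-k_x(b)-m_x(b)}=1$.
\end{lemma}
\begin{proof}
Let $S\subseteq\Lambda(b_{x,\max})\setminus\Lambda([x])$ and $S'=S\cup\Lambda([x])$. We claim that there is a unique $[b]$ whose vertices lie in $S'$ and which satisfies $S'\subseteq\Lambda(b)$. Uniqueness follows from (L3), as does $[x]\le[b]\le[b_{x,\max}]$.

For existence, let $m_o$ be maximal with $(o,m_o)\in S'$. Among the dominant $\s$-invariant $\nu$ with $\<\nu,\omega_o\>\ge m_o$ for all $o$, choose one minimizing $\<\nu,\rho\>$. If $o\not\subseteq I(\nu)$, then $\<\nu,\omega_o\>=m_o$, since otherwise we could subtract a small multiple of $\sum_{\a\in o}\a^\vee$. Now (L1) proves the claim.

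A given $[b]$ arises from exactly those $S$ which contain its $k_x(b)$ vertices outside $\Lambda([x])$ and avoid the $m_x(b)$ points outside $\Lambda(b)$. These make up the proportion $2^{-k_x(b)-m_x(b)}$ of all subsets.
\end{proof}

\subsection{Deligne--Lusztig reduction}\label{sec:DL}
A \emph{cyclic shift} replaces $x$ by an element $r_ax\s(r_a)$ of the same length, with $a\in\Delta_\af$. We write $\approx$ for the resulting equivalence relation. An element is \emph{minimal} if it has minimal length in its $\s$-conjugacy class in $\tW$. It is \emph{straight} if $\ell(x\s(x)\cdots\s^{j-1}(x))=j\ell(x)$ for all $j$, or equivalently if $\ell(x)=\<\nu([x]),2\rho\>$.

Let $e$ be minimal. By \cite{HN} and \cite[Theorems~2.3, 3.5 and~4.8]{He}, we have $e\approx uz$, where $z$ is straight, $K\subset\Delta_\af$ generates a finite group $W_K$, $f_zK=K$ and $u\in W_K$. Moreover $\ell(e)=\ell(u)+\ell(z)$ and $B(G)_e=\{[z]\}$. Up to universal homeomorphism, $X_e(\dot z)$ is a disjoint union of copies of the classical Deligne--Lusztig variety of $u$, permuted transitively by $\mathbb J_{\dot z}(F)$. We also have $\ell_R(z)=\defect([z])$; see \cite[Proposition~3.9]{Sch} and \cite[Theorem~3.7]{He}. One says that $e$ is \emph{of Coxeter type} if $u$ can be taken to be an $f_z$-twisted Coxeter element of $W_K$. The classical variety is then irreducible.

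If $x$ is not minimal, then after cyclic shifts there is $a\in\Delta_\af$ with $\ell(r_ax\s(r_a))=\ell(x)-2$ \cite[Theorem~A]{HN}. We call such an $a$ a \emph{reducing root} of $x$, and always write
\[
y=r_ax,\qquad x'=r_ax\s(r_a).
\]
A \emph{reduction tree} of $x$ joins $x$ by an edge of type I to a reduction tree of $y$, and by an edge of type II to one of $x'$. The tree of a minimal element is a single vertex. A \emph{path} $p$ runs from $x$ to a leaf $\en(p)$. It has $\ell_I(p)$ and $\ell_{II}(p)$ edges of the two types, and we put $[b_p]=[\en(p)]$. Clearly $\ell(x)=\ell_I(p)+2\ell_{II}(p)+\ell(\en(p))$. As the tree is binary,
\begin{equation}\label{eq:kraft}
\sum_p2^{-\ell_I(p)-\ell_{II}(p)}=1.
\end{equation}

By \cite[Corollary~2.5.3]{GH} and \cite[\S3]{HNY}, the variety $X_x(b)$ is the disjoint union of locally closed $\mathbb J_b(F)$-stable pieces $X_p$, indexed by the paths with $[b_p]=[b]$. Up to equivariant universal homeomorphism, $X_p$ is an iterated bundle over $X_{\en(p)}(b)$ with $\ell_I(p)$ fibres $\mathbb G_m$ and $\ell_{II}(p)$ fibres $\mathbb A^1$ (perfected in mixed characteristic). Thus
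\begin{equation}\label{eq:dim}
\dim X_p=\ell_I(p)+\ell_{II}(p)+\ell(\en(p))-\<\nu(b),2\rho\>.
\end{equation}
The number of paths ending in a given $\s$-conjugacy class of $\tW$ is determined by the class polynomials \cite[Theorem~6.7]{HN}, so it does not depend on the tree. Following \cite{NSY}, the element $x$ has \emph{strong multiplicity one} if $p\mapsto[b_p]$ is injective. It is of \emph{geometric Coxeter type} if, in addition, all leaves are of Coxeter type. Both properties pass from $x$ to $y$ and $x'$.

Finally, $[b_{x,\max}]$ is the largest of the classes $[z]$ with $z\le x$ in the Bruhat order; see \cite[Corollary~5.6]{Vie} and \cite{Sch}. Since $x'<y$ and $B(G)_x=B(G)_y\cup B(G)_{x'}$, we get $[b_{y,\max}]=[b_{x,\max}]$. So the path with only edges of type I ends in $[b_{x,\max}]$.

\section{Reflection length and inversions}\label{sec:refl}
\subsection{Multiplying and conjugating by a reflection}
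\begin{lemma}\label{lem:reflection}
Let $a\in\Phi_\af$ and $z=r_ax$. Then $\cl(a)$ vanishes on exactly one of $V_x$ and $V_z$. If it vanishes on $V_x$, then $V_x$ is a hyperplane in $V_z$, the vector $\nu_x$ is the average of $\nu_z$ under the powers of $c_x$, and $[x]\le[z]$.
\end{lemma}
In this case we say that $a$, or the passage from $x$ to $z$, is \emph{splitting}. Thus $\ell_R(z)=\ell_R(x)-1$ if $a$ is splitting. Otherwise $\ell_R(z)=\ell_R(x)+1$ and $[z]\le[x]$.
\begin{proof}
Put $\a=\cl(a)$. The spaces $V_x$ and $V_z$ have the same intersection with $\ker\a$. Their dimensions have opposite parity, because $\det c_z=-\det c_x$. So exactly one of them lies in $\ker\a$, and it is a hyperplane in the other.

Suppose that this one is $V_x$. Then $f_z(p)-f_x(p)\in\mathbb R\a^\vee$ is orthogonal to $V_x$. Hence $\nu_x$ is the projection of $\nu_z$ to $V_x$, which is the stated average. Since $c_x\in Wc_z$ preserves the orbit $W\nu_z$, this average lies in the convex hull of $W\nu_z$. Thus $[x]\le[z]$.
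\end{proof}

\begin{lemma}\label{lem:inversions}
Let $a\in\Delta_\af$, $x'=r_ax\s(r_a)$ and $f=f_x$, so that $r_a$ maps $f_{x'}$-orbits to $f$-orbits.
\begin{enumerate}[(a)]
\item If $\ell(x')=\ell(x)$, then each $f$-orbit contains equally many elements of $N(x)$ and of $r_aN(x')$.
\item If $\ell(x')=\ell(x)-2$, then $N(x)=r_aN(x')\sqcup\{a\}\sqcup\{-f^{-1}a\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $r_aN(x')$ is defined like $N(x)$, except that the signs of $\pm a$ are exchanged. If $fa=a$, nothing changes. If $fa=-a$, the inversion $a$ is replaced by $fa$. Otherwise there are exactly two changes. First, $a$ is removed if $fa<0$, and $-a$ is added if $fa>0$. Second, $-f^{-1}a$ is removed if $f^{-1}a<0$, and $f^{-1}a$ is added if $f^{-1}a>0$. Both claims follow.
\end{proof}

\begin{definition}
An element $x$ is \emph{tight} if, for each $g\in N(x)$, either $\<\nu_x,\cl(g)\>>0$ or $\cl(g)$ vanishes on $V_x$.
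\end{definition}
Both alternatives depend only on the orbit of $g$. By Lemma~\ref{lem:inversions}, tightness is therefore invariant under cyclic shifts, and it passes from $x'$ to $x$ if the reducing root is splitting.

\begin{lemma}\label{lem:onevertex}
Let $x$ be tight and let $a$ be a splitting reducing root of $x$. Then $k_x([y])\le1$.
\end{lemma}
\begin{proof}
Choose $\eta\in V_x$ close to $\nu_x$ such that every root vanishing at $\eta$ vanishes on $V_x$. By tightness, $\<\eta,\cl(g)\>\ge0$ for all $g\in N(x)$. Note that $N(y)\subset N(x)$ and $\eta\in V_y$.

Let $\beta\in\Phi$ with $\<\nu_y,\beta\>>0$. By \eqref{eq:power}, the $f_y$-orbit of $(\beta,0)$ contains an inversion of $y$. Since $c_y$ fixes $\eta$, this gives $\<\eta,\beta\>\ge0$. So $\eta$ and $\nu_y$ lie in a common closed Weyl chamber. The rest of the proof does not involve lengths. We may therefore $\s$-conjugate $x$ and $y$ by the same element of $W$ and assume that both vectors are dominant.

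If an element of $W\s$ fixes a dominant vector $\lambda$, then $\s\lambda=\lambda$ and the element lies in $W_{I(\lambda)}\s$. It thus fixes $\omega_o$ and $\omega_o^\vee$ for all $o\not\subseteq I(\lambda)$. In particular, $\omega_o^\vee\in V_y$ for each vertex $(o,m)$ of $[y]$. The roots in $I(\eta)$ vanish on $V_x$, so the $\omega_o^\vee$ with $o\subseteq I(\eta)$ are linearly independent modulo $V_x$. As $\dim V_y/V_x=1$, at most one vertex has $o\subseteq I(\eta)$. For every other vertex, $\omega_o$ is fixed by $c_x$, and Lemma~\ref{lem:reflection} gives
\[
m=\<\nu_y,\omega_o\>=\<\nu_x,\omega_o\>\le\<\nu([x]),\omega_o\>.
\]
So these vertices lie in $\Lambda([x])$.
\end{proof}

\subsection{The excess of a path}
\begin{lemma}\label{lem:minimal}
Let $e$ be minimal. Then $\ell(e)\ge\ell_R(e)+\hgt([e])$, with equality if and only if $e$ is of Coxeter type. In that case $e$ is tight.
\end{lemma}
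\begin{proof}
We may assume $e=uz$ as in \S\ref{sec:DL}. Let $V_K$ be the span of the coroots of $\cl(K)$. The maps $c_e$ and $c_z$ preserve $V_K$ and agree on $V_K^\perp$. Hence $\ell_R(e)=\defect([z])+r$, where $r=\dim(V_K\cap V_z)-\dim(V_K\cap V_e)$ is the twisted reflection length of $u$ in $W_K$. It follows that
\[
\ell(e)-\ell_R(e)-\hgt([e])=\ell(u)-r\ge0.
\]
By \cite[Lemma~4.5(c)]{SSY}, equality holds if and only if $u$ is a partial twisted Coxeter element. In that case we shrink $K$ so that $u$ is a twisted Coxeter element of $W_K$. Then $V_K\cap V_e=0$, so $\cl(K)$ vanishes on $V_e$.

Every element of $N(e)\setminus N(z)$ is a combination of roots in $K$. If $g\in N(z)$, then $f_z^jg<0$ for all $j\ge1$ by straightness, so $\<\nu_z,\cl(g)\>>0$ by \eqref{eq:power}. Finally $\nu_e=\nu_z$, because $f_e$ and $f_z$ preserve the common zero set of $K$ and agree on it. So $e$ is tight.
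\end{proof}

For a path $p$ in a reduction tree of $x$, with endpoint $e$, define its \emph{excess}
\[
\ex(p)=\bigl(\ell_I(p)-\ell_R(x)+\ell_R(e)\bigr)+\bigl(\ell(e)-\ell_R(e)-\hgt(b_p)\bigr).
\]
Put $\ex(x)=\ell(x)-\ell_R(x)-\hgt(b_{x,\max})$, so that (S1) reads $\ex(x)=0$. The following computation extends the one made for a single path in the proof of \cite[Proposition~B]{SSY}.

\begin{lemma}\label{lem:excess}
Let $p$ be a path in a reduction tree of $x$.
\begin{enumerate}[(a)]
\item We have $\ex(p)\ge0$. Equality holds if and only if all edges of type I in $p$ are splitting and $\en(p)$ is of Coxeter type. In that case $[x]\le[b_p]$.
\item We have $\dim X_p=D_x(b_p)+\frac12\ex(p)$ and $\ell_{II}(p)=m_x(b_p)+\frac12(\ex(x)-\ex(p))$.
\item Suppose that $x$ has strong multiplicity one and a reducing root $a$ with $\ex(x')=0$. Then $\ex(x)=0$ and $a$ is splitting.
\end{enumerate}
\end{lemma}
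\begin{proof}
Cyclic shifts and edges of type II preserve $\ell_R$ and the class in $B(G)$. So (a) follows from Lemmas~\ref{lem:reflection} and~\ref{lem:minimal}. For (b), insert $2\ell_{II}(p)=\ell(x)-\ell_I(p)-\ell(\en(p))$ and use \eqref{eq:dim} and (L2).

For (c), take a tree which begins with $a$, and let $p$ be its path with only edges of type I. By (b), $\ex(x)=\ex(p)\ge0$. Strong multiplicity one forces $[b_{x',\max}]<[b_{y,\max}]=[b_{x,\max}]$. By (L2) and (L3), the heights of these classes differ by at least $2$. Hence $\ex(x)\le\ex(x')=0$. So $\ex(p)=0$, and $a$ is splitting by (a).
\end{proof}

\section{Subwords and geometric Coxeter type}\label{sec:main}
\subsection{Split subwords}
Fix a reduced word $x=s_1\cdots s_\ell\tau$ with $\ell(\tau)=0$. Let $\del(z,x)$ be the least number of letters $s_i$ whose deletion leaves a word for $z$, or $\infty$ if $z\not\le x$.

This number does not depend on the reduced word; compare Dyer \cite{Dyer}. Indeed, with $s=s_1$, we have $\del(z,x)=\min\{\del(sz,sx),\del(z,sx)+1\}$. If $sz<z$, the exchange condition shows that the first term attains the minimum. The order of vanishing at $q=1$ of the Kazhdan--Lusztig polynomial $R_{z,x}\in\mathbb N[q-1]$ obeys the same recursion, so the two numbers agree.

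Each deletion multiplies by a reflection, so $\del(z,x)\ge\ell_R(x)-\ell_R(z)$. We call $z$ a \emph{split subword} of $x$ if equality holds. Then each deletion is splitting, and therefore $[x]\le[z]\le[b_{x,\max}]$. Condition (S2) asks for split subwords, so it is independent of the reduced word.

\begin{lemma}\label{lem:subwords}
Fix a reduction tree of $x$.
\begin{enumerate}[(a)]
\item For each split subword $z$ of $x$, there is a path $p$ with $[b_p]=[z]$ and $\ell_I(p)\le\ell_R(x)-\ell_R(z)$.
\item For each path $p$, some $\s$-conjugate $z$ of $\en(p)$ satisfies $\del(z,x)\le\ell_I(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\ell(x)$. If $x$ is minimal, then $[b_{x,\max}]=[x]$ and both claims are clear. A non-trivial cyclic shift exchanges two length additive products $sx_1$ and $x_1\s(s)$. Deleting corresponding letters from them gives $\s$-conjugate elements. So we may assume that the tree begins with a reducing root $a$ of $x$. With $s=r_a$, the products $x=sx'\s(s)$ and $y=x'\s(s)$ are length additive. Claim (b) now follows by induction.

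For (a), let $z$ arise by $k=\ell_R(x)-\ell_R(z)$ deletions from a reduced word of the form $sx'\s(s)$. If both outer letters are kept, then $z$ is $\s$-conjugate to a split subword of $x'$. If exactly one is deleted, then a $\s$-conjugate of $z$ arises from $y$ by $k-1$ deletions. It is a split subword of $y$, because $\ell_R(y)-\ell_R(z)\ge k-1$. In both cases we conclude by induction. The outer letters cannot both be deleted, since then $k=\ell_R(x')-\ell_R(z)\le k-2$.
\end{proof}

\subsection{Main result}
\begin{proposition}\label{prop:gct}
Let $x$ be of geometric Coxeter type. Then $x$ is tight and $\ex(x)=0$. Every path $p$ satisfies $\ex(p)=0$ and $\ell_I(p)\ge k_x(b_p)$.
\end{proposition}
\begin{proof}
We use induction on $\ell(x)$. For minimal $x$, apply Lemma~\ref{lem:minimal}. Otherwise we may assume that the tree begins with a reducing root $a$ of $x$, and the claims hold for $y$ and $x'$. By Lemma~\ref{lem:excess}(c), $\ex(x)=0$ and $a$ is splitting. So $x$ is tight and all paths have excess zero.

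For a path through $x'$, the inequality holds by induction, as $[x']=[x]$. Let $p$ pass through $y$, so that $[b]=[b_p]\ge[y]$. Suppose that a vertex $(o,m)$ of $[b]$ lies in $\Lambda([y])$. Then $\nu(b)-\nu([y])$ is a non-negative combination of simple coroots outside $o$. Hence $\<\nu([y]),\a\>\ge\<\nu(b),\a\>>0$ for $\a\in o$, and $(o,m)$ is a vertex of $[y]$. With Lemma~\ref{lem:onevertex} we obtain
\[
k_x(b)\le k_y(b)+k_x([y])\le(\ell_I(p)-1)+1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Conditions (1), (2) and (3) of Theorem~\ref{thm:A} are equivalent. If they hold, then in every reduction tree of $x$, the map $p\mapsto[b_p]$ is a bijection onto the interval from $[x]$ to $[b_{x,\max}]$, and
\[
\ell_I(p)=k_x(b_p),\qquad\ell_{II}(p)=m_x(b_p).
\]
Statements (a)--(c) of Theorem~\ref{thm:A} then hold.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (3). For each $[b]$ in the interval, (S2) and Lemma~\ref{lem:subwords}(a) provide a path $p_b$ ending in $[b]$ with $\ell_I(p_b)\le k_x(b)$. By (S1) and Lemma~\ref{lem:excess}, we have $\ell_{II}(p_b)=m_x(b)-\frac12\ex(p_b)\le m_x(b)$. Now \eqref{eq:kraft} and Lemma~\ref{lem:identity} give
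\[
1\ge\sum_{[b]}2^{-\ell_I(p_b)-\ell_{II}(p_b)}\ge\sum_{[b]}2^{-k_x(b)-m_x(b)}=1.
\]
So the $p_b$ are the only paths, and they all have excess zero. This proves (3).

(3) $\Rightarrow$ (1). Proposition~\ref{prop:gct} gives (S1). Together with Lemma~\ref{lem:excess}, it shows that the $[b_p]$ lie in the interval, with $\ell_I(p)\ge k_x(b_p)$ and $\ell_{II}(p)=m_x(b_p)$. As these classes are distinct,
\[
1=\sum_p2^{-\ell_I(p)-\ell_{II}(p)}\le\sum_p2^{-k_x(b_p)-m_x(b_p)}\le1.
\]
So every class in the interval occurs, and $\ell_I(p)=k_x(b_p)$. This is the second assertion of the theorem. All edges of type I are splitting, so $\ell_R(\en(p))=\ell_R(x)-k_x(b_p)$. Now Lemma~\ref{lem:subwords}(b) yields (S2).

(3) $\Rightarrow$ (2). We have just proved (a). For $[b]\in B(G)_x$, we have $X_x(b)=X_p$ for a single path, which has excess zero. So (b) and (c) follow from Lemma~\ref{lem:excess}(b) and \S\ref{sec:DL}, and they imply (2).

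(2) $\Rightarrow$ (3). By Lemma~\ref{lem:excess}, the dimension formula forces $\ex(p)=0$ for all $p$. So all leaves are of Coxeter type, and each piece $X_p$ contains the generic point of a top-dimensional component of $X_x(b_p)$. The pieces are disjoint and $\mathbb J_b(F)$-stable. Transitivity therefore allows only one path for each class.
\end{proof}

\section{Inversions and positive Coxeter type}\label{sec:positive}
\subsection{Coxeter chambers}
For a Weyl chamber $C$, let $\Phi_C^+$ be the set of roots positive on $C$, and let $\s_C$ be the element of $W\s$ preserving $C$. We call $C$ a \emph{Coxeter chamber} for $c\in W\s$ if
\[
c=s_1\cdots s_n\s_C,
\]
where the $s_k$ are the reflections in simple roots $\a_k$ of $C$ from distinct $\s_C$-orbits.

Let $\Psi$ be the root subsystem spanned by these orbits. The fixed space of $c$ consists of the $\s_C$-invariant vectors on which $\Psi$ vanishes \cite[proof of Lemma~4.5(c)]{SSY}. Hence $\Psi$ is the set of all roots vanishing on this space, and $c$ fixes no non-zero vector of $\mathbb R\Psi^\vee$. Also, $c$ preserves $\Phi_C^+\setminus\Psi$.

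The length functional of \cite{Sch} satisfies $\ell(x,\beta)>0$ if and only if $\s^{-1}\beta\in\cl N(x)$. Associate to $v\in W$ the chamber with $\Phi_C^+=\s^{-1}(v)\Phi^+$. Then the definition of positive Coxeter type takes the following form.
\begin{quote}
\emph{The element $x$ is of positive Coxeter type if and only if $c_x$ has a Coxeter chamber $C$ with $\cl N(x)\subseteq\Phi_C^+$.}
\end{quote}
We call such a chamber \emph{adapted} to $x$. Applying the inclusion to $g$ and to $-g$, we get for all $g\in\Phi_\af$
\begin{equation}\label{eq:monotone}
g>0>f_xg\ \Rightarrow\ \cl(g)\in\Phi_C^+,\qquad\quad g<0<f_xg\ \Rightarrow\ \cl(g)\notin\Phi_C^+.
\end{equation}

We need to move from one Coxeter chamber to another. Fix $C$ as above. Extend the sequences $\a_k$ and $s_k$ to all $k\ge1$ by $\a_{k+n}=\s_C\a_k$, and put $\g_k=s_1\cdots s_{k-1}\a_k$. Then $\g_{k+n}=c\g_k$. The \emph{slice} of $C$ is
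\[
\{\beta\in\Phi_C^+\mid c^{-1}\beta\notin\Phi_C^+\}=\{\g_1,\dots,\g_n\}.
\]
Let $P$ be the set of $k$ for which $\g_k,\g_{k-n},\g_{k-2n},\dots$ all lie in $\Phi_C^+$. Every $c$-orbit in $\Psi$ sums to zero, so it leaves $\Phi_C^+$. Hence $k\mapsto\g_k$ is a bijection $P\to\Psi\cap\Phi_C^+$.

Let $\preceq$ be the partial order on the positive integers generated by $k\prec k+n$, and by $k\prec l$ whenever $k<l$ and $\a_k,\a_l$ are not orthogonal. Then $k\preceq l$ if and only if $k+n\preceq l+n$. Write ${\downarrow}l=\{k\mid k\preceq l\}$. For a finite order ideal $I$, let $w_I$ be the product of the $s_k$ with $k\in I$, taken along any linear extension. This is well defined because incomparable letters commute. For the same reason, $\g_k=w_I\a_k$ whenever $k$ is minimal outside $I$. Put $C_I=w_IC$.

For split simply laced groups, this poset is the familiar Auslander--Reiten quiver; see \cite{Bed}. We prove the properties we need in general.

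\begin{lemma}\label{lem:heap}
\begin{enumerate}[(a)]
\item For a finite ideal $I$, the chamber $C_I$ is a Coxeter chamber for $c$. Its slice contains $\g_{l+n}$ whenever $l\in I$ and $l+n\notin I$.
\item Every $c$-orbit in $\Psi$ meets the slice of $C$ exactly once.
\item The set $P$ is an ideal. For every ideal $I\subseteq P$, we have $\Phi_C^+\setminus\Phi_{C_I}^+=\{\g_k\mid k\in I\}$.
\item If $k\preceq l$ and $k+n\not\preceq l$, then $\<\g_l^\vee,\g_k\>>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $I^+=\{1,\dots,n\}\cup(I+n)$ is an ideal containing $I$. The difference $E=I^+\setminus I$ has one element in each residue class modulo $n$. Let $w_E$ be the increasing product of its letters. Then
\[
cw_I=w_{I^+}\s_C=w_Iw_E\s_C.
\]
So $C_I$ is a Coxeter chamber, with slice $\{\g_k\mid k\in E\}$.

We record a consequence. Define $\theta_k\in\mathbb R\Psi^\vee$ by $(1-c)\theta_k=\g_k^\vee$. Let $\varpi_k$ be the sum of the fundamental coweights of $\Psi$ over the $\s_C$-orbit of $\a_k$. If $k\in E$, then $\varpi_k$ is fixed by $\s_C$ and by all letters of $w_E$ except $s_k$, while $s_k\varpi_k=\varpi_k-\a_k^\vee$. The displayed identity therefore gives
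\begin{equation}\label{eq:theta}
\theta_k=w_I\varpi_k\qquad(k\in E).
\end{equation}
In particular, $\theta_k=\varpi_k$ for $k\le n$.

(b) Each orbit contains roots of both signs, so it meets the slice. If $c^m\g_j=\g_k$ with $j,k\le n$, then $c^m\varpi_j=\varpi_k$. So the dominant coweights $\varpi_j$ and $\varpi_k$ are conjugate under the Weyl group of $\Psi$, which forces $j=k$.

(c) Suppose that $P$ is not an ideal, and let $l\in P$ be the least integer with ${\downarrow}l\not\subseteq P$. Then $l$ covers some $k\notin P$. Necessarily $k>n$ and $k\not\equiv l\pmod n$, so $\<\a_k^\vee,\a_l\><0$. As $k-n\prec l-n\in P$, minimality gives $k-n\in P$. Thus $c^{-1}\g_k\in\Phi_C^+$ and $\g_k\notin\Phi_C^+$. This means $-\g_k=\g_j$ for some $j\le n$. Hence $\theta_k=-\varpi_j$, and so $\<\theta_k,\g_l\>\le0$. On the other hand, \eqref{eq:theta} for the ideal ${\downarrow}l\setminus\{k,l\}$ gives
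\[
\<\theta_k,\g_l\>=\<\varpi_k,s_k\a_l\>=-\<\a_k^\vee,\a_l\>>0.
\]
This contradiction shows that $P$ is an ideal. If $I\subseteq P$, then all $\g_k$ with $k\in I$ are positive on $C$. So the word for $w_I$ is reduced, and these roots are its inversions.

(d) We may assume $k\ne l$. Every $j$ in the interval $[k,l]$ of the poset satisfies $j+n\not\preceq l$. So these $j$ are distinct modulo $n$, and the $\a_j$ are distinct. Choose a linear extension of ${\downarrow}l$ ending with this interval, say with $k=j_1,j_2,\dots,j_r=l$. For $i<r$, the index $j_i$ is covered by a later one, so $\a_{j_i}$ pairs negatively with some later $\a_{j_{i'}}$. By descending induction, $\beta=s_{j_2}\cdots s_{j_{r-1}}\a_l$ is a combination of $\a_{j_2},\dots,\a_{j_r}$ with strictly positive coefficients, and $\<\a_k^\vee,\beta\><0$. There is $u\in W$ with $\g_k=u\a_k$ and $\g_l=us_k\beta$. So $\g_k$ and $\g_l$ pair positively.
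\end{proof}

\subsection{Reversing the reduction step}
Positive Coxeter type passes from $x$ to $x'$ by \cite[Lemma~5.2]{SSY}. The next result allows us to go in the opposite direction.

\begin{proposition}\label{prop:ascent}
Let $a$ be a splitting reducing root of $x$. Suppose that $x'$ is of positive Coxeter type, and that $f_{x'}^ja>0$ for all $j\in\mathbb Z$. Then $x$ is of positive Coxeter type.
\end{proposition}
\begin{proof}
Write $f=f_{x'}$, $c=c_{x'}$, $N=N(x')$, $h=-a$ and $\zeta=\cl(h)$. Since $a$ is splitting, $\zeta$ vanishes on $V_{x'}=V_x$. So $\zeta\in\Psi$. By Lemma~\ref{lem:inversions}(b),
\[
r_aN(x)=N\sqcup\{h,-f^{-1}h\}.
\]
It therefore suffices to find a chamber adapted to $x'$ whose slice contains $\zeta$. Its image under $s_\zeta$ is then adapted to $x$.

Let $g$ be an affine root with $\cl(g)\in\Psi$. Its $f$-orbit is finite by \eqref{eq:power}. The average of the orbit has linear part zero, so it is a constant $L(g)\in\mathbb R$. The function $L$ is $f$-invariant and respects linear relations. All $f^jh$ are negative, so $L(h)<0$.

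Let $C$ be adapted to $x'$. If $\zeta$ is not in its slice, one of the following cases occurs.

\emph{Case 1: $c^{-1}\zeta\in\Phi_C^+$.} Write $c^{-1}\zeta=\g_l$ with $l\in P$, and put $I={\downarrow}l\subseteq P$. We claim that
\begin{equation}\label{eq:claim}
\g_k\notin\cl N\qquad\text{for all }k\in I.
\end{equation}
Granting this, parts (a) and (c) of Lemma~\ref{lem:heap} show that $C_I$ is adapted to $x'$ and has $\g_{l+n}=\zeta$ in its slice.

Suppose that \eqref{eq:claim} fails. Among all $g\in N$ with $\cl(g)=\g_k$ for some $k\in I$, choose one with $L(g)$ maximal. Let $m\ge0$ be maximal with $k+mn\preceq l$. By Lemma~\ref{lem:heap}(d),
\[
d:=\<\g_l^\vee,\g_{k+mn}\>=\<\zeta^\vee,c^{m+1}\g_k\>>0.
\]
Put $g^*=g-d\,f^{-m-1}h$. This is an affine root, because
\[
f^{m+1}g^*=r_a(f^{m+1}g).
\]
It is positive, since $g>0$ and $f^{-m-1}h<0$.

We show next that $f^{m+1}g^*<0$. We have $fg<0$, and $\cl(f^jg)=\g_{k+jn}\in\Phi_C^+$ for $1\le j\le m$. So \eqref{eq:monotone} gives $f^{m+1}g<0$. Moreover $f^{m+1}g\ne h$, as the orbit of $h$ has no positive member. Since $r_a$ permutes the negative roots other than $h$, we get $f^{m+1}g^*<0$.

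Consequently $f^tg^*\in N$ for some $0\le t\le m$. Put $k'=k+tn$ and $l'=l-(m-t)n$, so that $k'\preceq l'\preceq l$. Since $C$ is adapted, the root
\[
\beta:=\cl(f^tg^*)=\g_{k'}-d\,\g_{l'}
\]
lies in $\Phi_C^+$. If $k'=l'$, then $d=2$ and $\beta=-\g_{k'}$, which is impossible. So $l'$ is not in the ideal $I'={\downarrow}k'$. By Lemma~\ref{lem:heap}(c), $\g_{k'}$ is negative and $\g_{l'}$ is positive on $C_{I'}$. Thus $\beta$ is negative on $C_{I'}$, and the same lemma gives $\beta=\g_j$ with $j\in I'\subseteq I$. But
\[
L(f^tg^*)=L(g)-d\,L(h)>L(g),
\]
contrary to the choice of $g$. This proves \eqref{eq:claim}.

\emph{Case 2: $\zeta\notin\Phi_C^+$.} The inversion set of $f^{-1}$ is $-fN$. So $C\mapsto-cC$ is a bijection from the chambers adapted to $f$ onto those adapted to $f^{-1}$, with $\s$ replaced by $\s^{-1}$. The slice of $C$ for $c$ equals the slice of $-cC$ for $c^{-1}$. Since $c\zeta$ is positive on $-cC$, Case 1 applies to $f^{-1}$ and gives the required chamber.
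\end{proof}

\subsection{A converse to the theorem of Schremmer--Shimada--Yu}
We use three results of \cite{SSY}.
\begin{enumerate}
\item[(P1)] Positive Coxeter type is invariant under cyclic shifts \cite[Lemma~5.1]{SSY}.
\item[(P2)] A minimal element whose classical part is $\s$-conjugate to a partial $\s$-Coxeter element is of positive Coxeter type \cite[Theorem~5.12]{SSY}.
\item[(P3)] Elements of positive Coxeter type satisfy condition (2) of Theorem~\ref{thm:A} \cite[Theorem~A and Lemma~4.5]{SSY}.
\end{enumerate}

\begin{theorem}\label{thm:converse}
Suppose that the classical part of $x\in\tW$ is $\s$-conjugate to a partial $\s$-Coxeter element. Then conditions (i)--(v) of Theorem~\ref{thm:B} are equivalent.
\end{theorem}
\begin{proof}
By (P3) and Theorem~\ref{thm:main}, (i) implies (iii), and (iii) implies (iv) and (v).

(i) $\Rightarrow$ (ii). Let $C$ be adapted to $x$, and consider the orbit of $g\in\Phi_\af$. If $\cl(g)\notin\Psi$, then the linear parts along the orbit all have the same sign on $C$. By \eqref{eq:monotone}, the sign of $f_x^jg$ is monotone in $j$. So the orbit contains at most one inversion, and none if it is finite. This proves (R2).

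If $\cl(g)\in\Psi$, then the orbit is finite. It maps bijectively to the $c_x$-orbit of $\cl(g)$, since $f_x^jg=g+r$ with a constant $r\ne0$ would make it infinite. By Lemma~\ref{lem:heap}(b), the members with linear part in $\Phi_C^+$ form a single arc of this cycle. By \eqref{eq:monotone}, all inversions lie on that arc, and along it the sign never changes from negative to positive. So there is at most one inversion.

It remains to show that each of (ii), (iv) and (v) implies (i). We first replace (v) by the following consequence.
\begin{enumerate}
\item[(v$'$)] No class in $B(G)_x$ is smaller than $[x]$, and at most one path ends in any given class $[b]$ with $k_x(b)\le1$.
\end{enumerate}
Indeed, assume (v). As in the last step of the proof of Theorem~\ref{thm:main}, a class with $k_x(b)\le1$ is reached by at most one path, and that path has excess zero. Then $[b]\ge[x]$ by Lemma~\ref{lem:excess}(a). Since $k_x(b)=0$ for $[b]<[x]$, we obtain (v$'$).

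We use induction on $\ell(x)$. Each of (ii), (iv) and (v$'$) is invariant under cyclic shifts and passes from $x$ to $x'$; for (ii) this is Lemma~\ref{lem:inversions}. By (P1) and (P2), we may assume that $x$ has a reducing root $a$ and that $x'$ is of positive Coxeter type. By Proposition~\ref{prop:ascent}, it suffices to show that $a$ is splitting and that its $f_{x'}$-orbit is positive.

Assume (ii). By (R1), the roots $a$ and $-f_x^{-1}a$ are the only inversions of $x$ in the orbits of $\pm a$. By Lemma~\ref{lem:inversions}(b), the $f_{x'}$-orbits of $\pm a$ contain no inversion of $x'$. So the $f_{x'}$-orbit of $a$ has constant sign; it is positive and hence finite. The $f_x$-orbit of $a$ is then finite too, and $a$ is splitting by (R2).

Assume (iv) or (v$'$). By (P3) and \S\ref{sec:main}, the element $x'$ is tight, $\ex(x')=0$, and $B(G)_{x'}$ is the interval from $[x]$ to $[b_{x',\max}]$. Under (iv), $a$ is splitting by Lemma~\ref{lem:excess}(c). Under (v$'$), a non-splitting $a$ would give $[y]\le[x]$, hence $[y]=[x]$. This class would then be reached both through $y$ and through $x'$, which is excluded. So $a$ is splitting in both cases. It follows that $x$ is tight, and $k_x([y])\le1$ by Lemma~\ref{lem:onevertex}. As $[y]\in B(G)_y$, either assumption now gives $[y]\notin B(G)_{x'}$.

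Suppose that the finite $f_{x'}$-orbit of $a$ is not positive. Then it contains an inversion $g=f_{x'}^ja$ of $x'$, and $z=x'\s(r_g)$ satisfies $z<x'$. From
\[
f_z=f_{x'}r_g=f_{x'}^j\,(f_{x'}r_a)\,f_{x'}^{-j}=f_{x'}^j\,f_y\,f_{x'}^{-j}
\]
we get $[z]=[y]$. Thus $[x]\le[y]\le[b_{x',\max}]$, that is, $[y]\in B(G)_{x'}$. This contradiction completes the proof.
\end{proof}

\subsection{Examples}
The first example shows that the hypothesis on $w$ in Theorem~\ref{thm:B} is needed.

\begin{example}\label{ex:SU3}
Let $G$ be the unramified group $\mathrm{SU}_3$, with simple roots $\a_1,\a_2$ and highest root $\theta$. The map $f=s_0\s$ is the point reflection in $p_0=\theta^\vee/2$. Starting from the base alcove $\mathfrak a$, walk along the strip $0<\a_1<1$ across the lines
\[
H_1:\a_2=0,\qquad H_2:\theta=0,\qquad H_3:\a_2=-1,\qquad H_4:\theta=-1,\qquad\dots
\]
Let $u_j\mathfrak a$ be the alcove reached after $j$ steps, and put $x_j=u_j^{-1}s_0\s(u_j)$. The alcoves $u_j\mathfrak a$ and $fu_j\mathfrak a$ are separated by $H_1,\dots,H_j$, their images under $f$, and the line $\theta=1$. So $\ell(x_j)=2j+1$, and there is an edge of type II from $x_j$ to $x_{j-1}$.

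The corresponding edge of type I leads to an element $y_j$ of length $2j$. An affine root vanishing on $H_j$ takes the value $\pm j/2$ at $p_0$. Hence $\nu([y_j])=\frac j2\theta^\vee$, and $y_j$ is straight. The leaves $s_0,y_1,\dots,y_j$ are thus of Coxeter type and lie in distinct classes. So every $x_j$ is of geometric Coxeter type. None is of positive Coxeter type, because $c_{x_j}=-1$ has no Coxeter chamber.

On the other hand, the longest element $w_0\in W$ satisfies (R1) and (R2), since $f_{w_0}=-1$. It is not of geometric Coxeter type, because $\ex(w_0)=2$.
\end{example}

The second example shows that neither half of condition (2) in Theorem~\ref{thm:A} implies the other.

\begin{example}
Let $G=\GL_6$, and let $\tau$ be the length zero element with Newton point $(\frac16,\dots,\frac16)$. Number the simple affine reflections so that $\tau s_i\tau^{-1}=s_{i+1}$. The element $x=s_1s_4\tau s_4s_1$ has a reduction tree with the four straight leaves $\tau$, $\tau s_1$, $\tau s_4$ and $\tau s_1s_4$. All its edges of type I are splitting. So $\dim X_x(b)=D_x(b)$ for all $[b]\in B(G)_x$. But $\tau s_1$ and $\tau s_4$ both have Newton point $(\frac15,\dots,\frac15,0)$, so for this class there are two orbits of irreducible components.

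Conversely, let $x=w_0$ in $\GL_3$. Then $B(G)_x=\{[1]\}$, and the components of $X_x(1)$ form a single orbit. Here $\dim X_x(1)=3$, whereas $D_x(1)=2$.
\end{example}

\end{document}
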